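\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\Bim}{Bim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\II}{{\rm II}}
\newcommand{\III}{{\rm III}}

\begin{document}
\title{Commutants of Morita equivalent fusion categories:\\ a direct proof}
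\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Henriques and Penneys proved that Morita equivalent unitary fusion categories have equivalent commutants, when represented fully faithfully on hyperfinite factors that are both of type $\II$ or both of type $\III_1$.
Their proof rests on Popa's reconstruction theorem and on Tomatsu's classification of centrally free actions.
We give a short proof which uses no existence or classification theorem for subfactors or for actions.

The proof builds a single bimodule linking the two representations.
It is obtained by a convexity argument in an infinite tensor product of matrix algebras, which is the same in types $\II_1$ and $\III_1$.
A cancellation lemma then shows that such a bimodule identifies the two commutants, together with their bi-involutive and positive structures.
\end{abstract}

\tableofcontents

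\section{Introduction}

Let $R$ be a von Neumann algebra.
Its separable bimodules form a tensor category $\Bim(R)$ under Connes fusion, which we denote by juxtaposition.
This category is \emph{bi-involutive}: one can take adjoints of morphisms and complex conjugates of objects.
It also has a \emph{positive structure}, that is, a distinguished cone of \emph{cp maps} $X\ol X\to Y\ol Y$ for each pair of objects.

A \emph{representation} of a unitary fusion category $\cC$ is a dagger tensor functor $\alpha:\cC\to\Bim(R)$.
Its \emph{commutant} $\cC'$ consists of the bimodules $X$ equipped with a unitary half-braiding $X\alpha(c)\to\alpha(c)X$, and it inherits both involutions and the positive structure.
For fully faithful representations on hyperfinite factors, $\cC'$ is a \emph{bicommutant category} \cite{Hen17,HP17}.
By an equivalence of such categories one means an equivalence of bi-involutive tensor categories that respects cp maps.
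The purpose of this article is to give a simpler proof of the main theorem of \cite{HP23}:

\begin{thmalpha}[Thm.~\ref{thm:main}]\label{A}
Suppose that the unitary fusion categories $\cC_0$ and $\cC_1$ are Morita equivalent, and that $\alpha_i:\cC_i\to\Bim(R_i)$, $i=0,1$, are fully faithful representations on hyperfinite factors, both of type $\II$ or both of type $\III_1$.
Then the commutants $\cC_0'$ and $\cC_1'$ are equivalent as bicommutant categories.
\end{thmalpha}

Morita equivalence means that there is an indecomposable unitary multifusion category $\cE$, with unit $\one_0\oplus\one_1$, whose blocks $\cE_{ij}=\one_i\cE\one_j$ satisfy $\cE_{00}=\cC_0$ and $\cE_{11}=\cC_1$.

In \cite{HP23}, a representation of $\cE$ is produced from Popa's reconstruction theorem \cite{Pop95a} by way of planar algebras.
Its corners are identified with $\alpha_0$ and $\alpha_1$ using Tomatsu's classification theorem \cite{Tom18}, whose hypotheses are checked with results of Masuda and Tomatsu \cite{MT09}.
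A further theorem shows that these identifications respect positivity, and a graphical computation compares the commutant of $\cE$ with those of its corners.
Tomatsu's theorem can be traded for Popa's classification of subfactors \cite{Pop90,Pop95b,Mas05}, as in \cite{Izu17,BCEGP20}, but this is an input of similar depth.

We use none of these results.
The existence and uniqueness theorems are replaced by one construction:

\begin{thmalpha}[Thm.~\ref{thm:link}]\label{B}
In the situation of Theorem~\ref{A}, let $m\in\cE_{01}$ be non-zero.
There is an $R_0$-$R_1$-bimodule $K$ with $K\ol K\cong\alpha_0(m\ol m)$ and $\ol KK\cong\alpha_1(\ol mm)$.
\end{thmalpha}

The idea is to write an infinite word
\[
\cdots\, w_8\; m\; w_6\; \ol m\; w_4\; m\; \ol m\; m,
\qquad w_4,w_8,\ldots\in\cC_0,\quad w_6,w_{10},\ldots\in\cC_1,
\]
which can be bracketed as a product of objects of either category.
The letters $w_4,w_8,\ldots$ are chosen so that endomorphisms of subwords become dense in $R_0$, and the letters $w_6,w_{10},\ldots$ do the same for $R_1$.
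This realises $R_0$ as a subfactor of $R_1$, and $K$ is $L^2R_1$.
The only substantial facts about factors that we need are the uniqueness of the hyperfinite ones, which \cite{HP23} also uses, and the Connes--St{\o}rmer transitivity theorem.

The second half of the proof requires no hyperfiniteness, rigidity or semisimplicity.
Write $\langle X\rangle$ for the full subcategory generated by a bimodule $X$.

\begin{thmalpha}[Thm.~\ref{thm:corner}]\label{C}
Let $K$ be a bimodule between two von Neumann algebras such that $K\ol K$ and $\ol KK$ each contain the unit bimodule.
Then $\langle K\ol K\rangle'$ and $\langle\ol KK\rangle'$ are equivalent as bi-involutive tensor categories with positive structures.
\end{thmalpha}

Theorem~\ref{A} follows by taking $m$ to be the sum of the simple objects of $\cE_{01}$.

\paragraph{Earlier work.}
The statement of Theorem~\ref{B} follows from the results quoted above; what we contribute is its proof.
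Approximating a factor by the relative commutants of a well-chosen tunnel is Popa's strategy \cite{Pop90}, and so are the techniques of averaging a Jones projection and of gaining a fixed proportion at each step.
Back-and-forth arguments were applied to tensor categories and 2-categories in \cite{Tom18}.
Our Lemma~\ref{lem:central} is an elementary substitute for the description of centrally trivial automorphisms and endomorphisms in \cite{KST92,MT09}; it uses Connes' almost periodic states \cite{Con74}.
Comparing the two commutants through a $2\times2$ category is the plan of \cite{HP23}.
The corresponding results for Drinfeld centers are in \cite{Sch01}, \cite{NY16} and \cite[\S2.5]{KZ18}.

\section{Bimodules and positive structures}

\subsection{Bimodules}

Von Neumann algebras have separable preduals, and modules are separable.
A right $A$-module is treated as a $\bbC$-$A$-bimodule.
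We write $\one$ for the unit $L^2A$ and $f\otimes g$ for the fusion of morphisms.
Associators, unitors, and the canonical unitaries $\ol{XY}\cong\ol Y\,\ol X$, $\ol{\ol X}\cong X$, $\ol\one\cong\one$ are suppressed.

For a right $A$-module $H$, let $N_H:=\End(H)$, and let $P_H\subset H\ol H$ be the closed convex cone generated by the vectors $(g\otimes\ol g)\xi$, where $g:L^2A\to H$ is right $A$-linear and $\xi\in L^2_+A$.
We shall use the following facts.

\begin{itemize}
\item[(F1)] \cite[Prop.~3.1]{Sau83}, \cite{Haa75}.
There is a canonical isomorphism of $N_H$-$N_H$-bimodules $H\ol H\cong L^2N_H$ which takes $P_H$ to $L^2_+N_H$.
So $P_H$ is self-dual, each normal positive functional $\varphi$ on $N_H$ is given by a unique vector $\sqrt\varphi\in P_H$, and $\|\sqrt\varphi-\sqrt\psi\|^2\le\|\varphi-\psi\|$.
If $A$ is a factor and $H\neq0$, then $H$ is an invertible $N_H$-$A$-bimodule.

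\item[(F2)] \cite[\S IX.4]{Tak03}.
A faithful normal conditional expectation $E:N\to A$ induces an isometric $A$-$A$-bimodule map $L^2E:L^2A\to L^2N$, $\sqrt\varphi\mapsto\sqrt{\varphi\circ E}$.
Its range is cyclic for $N$, and $(L^2E)^*\,b\,(L^2E)=E(b)$.

\item[(F3)] \cite{BDH14}.
The conjugate of a dualizable bimodule between factors is a dual.
Over a $\II_1$ factor, such a bimodule has finite dimension as a right module.

\item[(F4)] \cite{MvN43,Con76,Con85,Haa87}.
There is only one hyperfinite factor of type $\II_1$, and only one of type $\III_1$.
Every hyperfinite $\II_\infty$ factor is Morita equivalent to the former.

\item[(F5)] \cite{CS78}.
If $\varphi$ and $\psi$ are normal states on a factor of type $\III_1$, then $\inf\|u\varphi u^*-\psi\|=0$, where $u$ runs over its unitaries.
\end{itemize}

Let $w\in\cE_{ij}$ be a non-zero object of a unitary multifusion category, let $d_w$ be its dimension, and let $\coev_w$ be its standard coevaluation \cite{LR97}.
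A \emph{cup} for $w$ is an isometry $s:\one_i\to w\ol w$ of the form $(h\otimes1)\coev_w$ with $h$ invertible.
It is \emph{standard} if $h$ is a scalar.
Cups are dense in the unit sphere of $\Hom(\one_i,w\ol w)\cong\End(w)$.
A cup defines a \emph{partial trace}
\[
E_s:\End(Zw)\to\End(Z),\qquad b\mapsto(1_Z\otimes s^*)(b\otimes1_{\ol w})(1_Z\otimes s).
\]
This is a conditional expectation, and it is faithful by the duality equations.
Here $Z$ is an object of the category or, if $w$ is represented as a bimodule, a right module; in the latter case $E_s$ is normal.
Nesting cups for $w'$ and $w$ gives a cup for $w'w$, which is standard if both are, and whose partial trace is the composite of the two.

\subsection{Positive structures}

Following \cite{HP23}, a morphism $\theta:X\ol X\to Y\ol Y$ in $\Bim(A)$ is called \emph{cp} if
\begin{equation}\label{eq:cp}
(1_Z\otimes\theta\otimes1_{\ol Z})\,P_{ZX}\subset P_{ZY}
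\end{equation}
for all the right modules $Z=(L^2A)^{\oplus n}$.
The first part of the next lemma is also checked in \cite{HP23}.

\begin{lem}\label{lem:cp}
The class of cp maps is closed under composition, under adjoints, and under $\theta\mapsto f\otimes\theta\otimes\ol f$ for any morphism $f$.
If $L\in\Bim(A)$ and $L\ol L$ contains $\one$, then there is a cp isometry $\one\to L\ol L$.
\end{lem}

\begin{proof}
By definition of the cones, $(f\otimes\ol f)P_H\subset P_{H'}$ for every map of right modules $f:H\to H'$.
Any right module $Z$ admits contractions $f_n:Z\to(L^2A)^{\oplus n}$ with $f_n^*f_n\to1$ strongly.
If $\theta$ is cp, then $f_n^*f_n\otimes\theta\otimes\ol{f_n^*f_n}$ maps $P_{ZX}$ to $P_{ZY}$, so \eqref{eq:cp} holds for every $Z$.
The closure properties follow, using self-duality for adjoints.

Let $t:\one\to L\ol L=L^2N_L$ be an isometry in $\Bim(A)$.
Then $E(b):=t^*bt$ is a normal conditional expectation $N_L\to A$, and its support commutes with $A$.
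After replacing $L$ by the corresponding summand, we may assume that $E$ is faithful.
The isometry $s:=L^2E$ maps $L^2_+A$ into $P_L$.
So $1_Z\otimes s\otimes1_{\ol Z}$ sends a generator $(g\otimes\ol g)\xi$ of $P_Z$ to $\big((g\otimes1_L)\otimes\ol{(g\otimes1_L)}\big)s\xi\in P_{ZL}$.
\end{proof}

\section{Representations of unitary fusion categories}

In Sections~\ref{sec:model} and~\ref{sec:local}, $R$ is a hyperfinite factor of type $\II_1$ or $\III_1$, and $\cC\subset\Bim(R)$ is the essential image of a fully faithful representation of a unitary fusion category.
It is closed under conjugation by (F3).

A \emph{module} will mean a non-zero right $R$-module, of finite dimension in type $\II_1$.
In type $\III_1$, all modules are isomorphic.
In type $\II_1$ they are classified by their dimension, which can be any positive number, and $\dim(Hy)=\dim H\cdot\dim y$ for $y\in\cC$.
In both cases $N_H$ is a hyperfinite factor of the same type as $R$, and $y\mapsto Hy\ol H$ is a fully faithful tensor functor $\cC\to\Bim(N_H)$.
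For $f:y\to y'$ and $\xi\in Hy\ol H$, we abbreviate $(1_H\otimes f\otimes1_{\ol H})\xi$ to $f\xi$.

\subsection{Model states}\label{sec:model}

Let $\Gamma:=\{1\}$ in type $\II_1$, and $\Gamma:=e^{\bbQ}$ in type $\III_1$.
In both cases, $\Gamma$ is a divisible group.
Let $(\lambda_j)$ be a sequence in $\Gamma\cap(0,1]$ that takes every value infinitely often, and let
\[
(N,\varphi):=\bigotimes_{j\ge1}\big(M_2(\bbC),\varphi_j\big),
\qquad\text{where $\varphi_j$ has density }\tfrac1{1+\lambda_j}\diag(1,\lambda_j).
\]
This is a hyperfinite factor of the same type as $R$ \cite{AW68}.
We call a state on a factor a \emph{model state} if the pair is isomorphic to $(N,\varphi)$.
By (F4), every $N_H$ has a model state.
In type $\II_1$, it is the trace.

Write $N(\lambda):=\{a\in N\mid\sigma^\varphi_t(a)=\lambda^{it}a\ \ \forall t\}$, so that $N^\varphi:=N(1)$ is the centralizer.
The spaces $N(\lambda)$, $\lambda\in\Gamma$, span a weakly dense subalgebra, since they span at least the algebraic tensor product.
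A vector $\xi$ in an $N$-$N$-bimodule is called \emph{$N^\varphi$-central} if $a\xi=\xi a$ for all $a\in N^\varphi$.

\begin{lem}\label{lem:model}
The $N^\varphi$-central vectors of $L^2N$ are the multiples of $\sqrt\varphi$.
Consequently $(N^\varphi)'\cap N=\bbC$, and $N^\varphi$ is a $\II_1$ factor.
For $\lambda\in\Gamma\cap(0,1]$, the space $N(\lambda)$ contains an isometry.
\end{lem}

\begin{proof}
A finite permutation of the tensor factors that preserves the $\lambda_j$ is implemented by a unitary of $N^\varphi$.
Choose such unitaries $u_n$ that move the first $n$ factors to positions beyond $n$.
The operators $\xi\mapsto u_n\xi u_n^*$ converge weakly to the projection onto $\bbC\sqrt\varphi$, which proves the first claim.

The matrix unit $e_{21}$ of a factor with $\lambda_j=\lambda$ lies in $N(\lambda)$.
It multiplies the trace of any projection of $N^\varphi$ under $e_{11}$ by $\lambda\le1$, and $\varphi(e_{22})\le\varphi(e_{11})$.
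So $e_{21}+a_2e_{21}a_1$ is an isometry, for suitable partial isometries $a_1,a_2$ of the $\II_1$ factor $N^\varphi$.
\end{proof}

\begin{lem}\label{lem:central}
Let $\varphi$ be a model state on $N=N_H$, and let $y\in\cC$.
Every $N^\varphi$-central vector of $Hy\ol H$ is of the form $f\sqrt\varphi$, with $f\in\Hom(\one,y)$.
\end{lem}

\begin{proof}
We may assume that $y$ is simple.
By Lemma~\ref{lem:model}, it is enough to show that $y\cong\one$ if $Hy\ol H$ has an $N^\varphi$-central unit vector $\xi$.

The state $b\mapsto\langle\xi b,\xi\rangle$ is invariant under conjugation by the unitaries of $N^\varphi$, so its vector in $L^2_+N$ is $N^\varphi$-central, and the state is $\varphi$.
Hence $w:\sqrt\varphi\,b\mapsto\xi b$ is a right $N$-linear isometry $L^2N\to Hy\ol H$, which commutes with the left action of $N^\varphi$.
Let $\Psi(a):=w^*aw\in N$.
This map is normal and $N^\varphi$-bilinear.

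Let $v\in N(\lambda)$ be an isometry.
For $a\in N^\varphi$ we have $vav^*\in N^\varphi$, so
\[
v^*\Psi(v)a=v^*\Psi(vav^*\cdot v)=a\,v^*\Psi(v).
\]
Thus $v^*\Psi(v)$ is a scalar, and $\Psi(v)=vv^*\Psi(v)$ is a multiple of $v$.
As $N(\lambda)=N^\varphi v$ and $N(\lambda^{-1})=N(\lambda)^*$, the map $\Psi$ acts by a scalar on each eigenspace.

Since $a\mapsto vav^*$ preserves the eigenspaces, the operator $w':=v^*wv$ satisfies
\[
w'^*aw'=v^*\Psi(vav^*)v=\Psi(a)=w^*aw\qquad\text{for all }a\in N.
\]
So $aw\zeta\mapsto aw'\zeta$ defines an isometric endomorphism of the simple bimodule $Hy\ol H$, and $w'=\chi w$ with $|\chi|=1$.
Because $w$ commutes with $vv^*$, this gives
\[
wv=\chi\,vw\qquad\text{and}\qquad v^*w=\chi\,wv^*.
\]
The range of $w$ is therefore invariant under $N^\varphi$ and under all such $v$ and $v^*$, which generate $N$.
Hence $w$ is unitary, $\Psi$ is an automorphism with $\Psi(v)=\ol\chi v$, and $Hy\ol H\cong{}_\Psi L^2N$.

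An invertible object of a fusion category has finite order, so some power $\Psi^n$, $n\geq1$, is inner.
The implementing unitary commutes with $N^\varphi$, so $\Psi^n=\id$ and $\chi^n=1$.
Then $\Psi$ fixes $v^n$, and is the identity on $N(\lambda^{\pm n})$.
Every element of $\Gamma$ is an $n$-th power, so $\Psi=\id$ and $y\cong\one$.
\end{proof}

\subsection{Local approximation}\label{sec:local}

A \emph{factorization} of a module $H$ is a unitary $H\cong H'x$, where $H'$ is a module and $x\in\cC$.
It turns a vector $\xi\in Hy\ol H$ into a vector
\[
\xi'\in H'(xy\ol x)\ol{H'}.
\]
Factorizations can be composed.
The goal of this section is:

\begin{prop}\label{prop:local}
Given finitely many vectors $\xi_j\in Hy_j\ol H$ and $\eps>0$, there are a factorization $H\cong H'x$ and a unit vector $\Omega\in H'\ol{H'}$ such that each $\xi_j'$ is within $\eps$ of the space $\Hom(\one,xy_j\ol x)\,\Omega$.
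\end{prop}

The isotypic decomposition of $y$ decomposes any $\xi\in Hy\ol H$ into orthogonal components.
Let $\xi^\circ$ be the component that corresponds to $\one$, which we call the \emph{trivial} one, and put
\[
\delta(\xi):=\|\xi-\xi^\circ\|^2.
\]
Morphisms of $\cC$ preserve isotypic components, and $(f\xi)'=(1_x\otimes f\otimes1_{\ol x})\xi'$.
So, for a fixed factorization, $\delta(\xi')$ is additive over orthogonal decompositions of $y$, and $\delta((f\xi)')\le\|f\|^2\delta(\xi')$.

\begin{lem}\label{lem:cut}
Given $\xi\in Hy\ol H$ and $\eps>0$, there are a factorization $H\cong H'x$ and a model state $\varphi$ on $N_{H'}$ such that $\delta(\xi')=\delta(\xi)$ and $(\xi')^\circ$ is within $\eps$ of $\Hom(\one,xy\ol x)\sqrt\varphi$.
\end{lem}

\begin{proof}
Write $N_H$ as the infinite tensor product of Section~\ref{sec:model}, and split off the first $n$ factors.
This gives $H\cong H'x$, where $x=\one^{\oplus2^n}$ and $N_{H'}$ is the product of the remaining factors, whose product state $\varphi$ is again a model state.
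Such a factorization does not change the isotypic components.
The subspaces $\Hom(\one,x\ol x)\sqrt\varphi=L^2M_{2^n}(\bbC)\otimes\sqrt\varphi$ increase with $n$, and their union is dense in $L^2N_H$.
As $\xi^\circ$ is a finite list of vectors of $L^2N_H$, any large $n$ will do.
\end{proof}

\begin{lem}\label{lem:gain}
There is a constant $\kappa>0$, depending only on $\cC$, such that every $\xi\in Hy\ol H$ admits a factorization with $\delta(\xi')\le(1-\kappa)\delta(\xi)$.
\end{lem}

\begin{proof}
Assume that $D:=\delta(\xi)>0$, and fix $\eps>0$.
By Lemma~\ref{lem:cut}, we may suppose that $\|\xi^\circ-f\Omega\|<\eps$, where $\Omega=\sqrt\varphi$ for a model state $\varphi$ on $N=N_H$, and $f\in\Hom(\one,y)$ has norm at most $\|\xi\|$.
Let $\ell$ be the number of simple objects of $\cC$, up to isomorphism.
For some simple $c\not\cong\one$, the $c$-isotypic component $\eta\in(Hc\ol H)^{\oplus k}$ of $\xi$ has $\|\eta\|^2\ge D/\ell$.
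We will make a fixed proportion of $\eta$ trivial, while keeping $\Omega$ almost trivial.

\smallskip
\emph{Step 1. There is a projection $p\in N^\varphi$ such that $\|p\eta q\|>\frac1{10}\|\eta\|$, where $q=1-p$.}

Otherwise $\|[p,\eta]\|\le\frac15\|\eta\|$ for all projections $p\in N^\varphi$.
The real and imaginary parts of a unitary $u\in N^\varphi$ are limits of convex combinations of symmetries $2p-1$, so $\|u\eta u^*-\eta\|\le\frac45\|\eta\|$.
The vector of least norm in the closed convex hull of the $u\eta u^*$ is then non-zero and $N^\varphi$-central.
This contradicts Lemma~\ref{lem:central}.

\smallskip
\emph{Step 2. There is a factorization $H\cong H'(\ol c^{\,\oplus a}\oplus\one^{\oplus b})$ with $\delta(\Omega')\le\eps^2$, given by unitaries}
\[
pH\cong G\ol c\quad\text{\emph{and}}\quad qH\cong H'^{\,\oplus b},\qquad\text{\emph{where} }G=H'^{\,\oplus a}.
\]

We have $\Omega=p\Omega p+q\Omega q$.
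For any such unitaries, the second term becomes trivial, so we only need to consider $p\Omega p\in P_{pH}$.
In type $\III_1$, take $a=b=1$ and $H'=qH$.
Applying (F2) to a partial trace $N_{G\ol c}\to N_G$ gives a non-zero vector of $P_{G\ol c}$ which lies in the trivial component of $G\ol cc\ol G$.
By (F5) and (F1), we can choose the unitary $pH\cong G\ol c$ so that it takes $p\Omega p$ to within $\eps$ of a multiple of that vector.

In type $\II_1$, first perturb $p$ slightly, keeping the inequality of Step~1, so that the ratio $\dim(pH)/(\dim\ol c\cdot\dim(qH))$ is a rational number $a/b$.
The required $H'$ and unitaries then exist by comparing dimensions.
The vector $p\Omega p$ is central for $N_{pH}\supset N_G$, so it lies in the trivial component.

\smallskip
\emph{Step 3. The factorization can be chosen so that $\|(\eta')^\circ\|^2\ge\frac12d_c^{-2}\|p\eta q\|^2$.}

Let $r:\one\to\ol cc$ and $s:\one\to c\ol c$ be standard cups, and let
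\[
e:=1_G\otimes rr^*\in\End(G\ol cc)=pN_{Hc}\,p.
\]
The vector $e\eta q$ is the orthogonal projection of $\eta$ onto a subspace that the factorization makes trivial, so $\|(\eta')^\circ\|\ge\|e\eta q\|$.
We are free to compose $pH\cong G\ol c$ with a unitary $u$ of $pN^\varphi p$.
This does not affect Step~2, and it replaces $e$ by $u^*eu$.
So it suffices to show that $d_c^{-2}p$ lies in the weakly closed convex hull of the operators $u^*eu$.

The vector $s\Omega\in Hc\ol c\ol H$ is $N^\varphi$-central, and it induces the faithful state $\psi=\varphi\circ E_s$ on $N_{Hc}$.
If $t\in(N^\varphi)'\cap N_{Hc}$, then $t(s\Omega)$ is also $N^\varphi$-central, hence a multiple of $s\Omega$ by Lemma~\ref{lem:central}.
Thus $(N^\varphi)'\cap N_{Hc}=\bbC$.
Now let $t$ be the unique element of the hull that minimises $\psi(t^*t)$.
It commutes with $pN^\varphi p$, so it is a multiple of $p$.
The state $\psi$ is constant on the hull, and $E_s(e)=d_c^{-2}p$ by the duality equations.
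Therefore $t=d_c^{-2}p$.

\smallskip
Finally, we add up the contributions to $\delta(\xi')$ of the isotypic components of $\xi$.
By Step~2, that of $\xi^\circ$ is at most $\eps^2(1+\|\xi\|)^2$.
By Steps~1 and~3, that of $\eta$ is at most $\|\eta\|^2-D/(200\,\ell d_c^2)$.
Each remaining component contributes at most its squared norm.
For small $\eps$, this proves the lemma with $\kappa^{-1}=400\,\ell\max_c d_c^2$, the maximum being over the simple objects.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Regard $(\xi_j)$ as a single vector $\xi$, with $y=\bigoplus y_j$.
Apply Lemma~\ref{lem:gain} repeatedly until $\delta<\eps^2/4$, and then apply Lemma~\ref{lem:cut} with $\eps/2$.
\end{proof}

\subsection{Linking two representations}

\begin{thm}[Thm.~\ref{B}]\label{thm:link}
Let $\cE$ be a unitary $2\times2$ multifusion category with corners $\cC_0$ and $\cC_1$, and let $0\neq m\in\cE_{01}$.
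Let $\alpha_i:\cC_i\to\Bim(R_i)$ be fully faithful representations on hyperfinite factors, both of type $\II$ or both of type $\III_1$.
Then there is an $R_0$-$R_1$-bimodule $K$ with $K\ol K\cong\alpha_0(m\ol m)$ and $\ol KK\cong\alpha_1(\ol mm)$.
\end{thm}

\begin{proof}
The statement is unaffected by conjugating $\alpha_i$ by an invertible bimodule.
By (F4), we may therefore assume that both factors are of type $\II_1$, or both of type $\III_1$.
We write $Hx$ for $H\alpha_i(x)$.

\smallskip
\emph{Step 1. Construction of the word.}

Give the integers $n=0,1,2,\ldots$ the colours
\[
i(n)\;=\;1,\,0,\,1,\,0,\,0,\,1,\,1,\,0,\,0,\,1,\,1,\,\ldots
\]
For $n\geq2$, let $n^-$ be the largest integer below $n$ of the same colour.
We will choose non-zero letters $w_n\in\cE_{i(n),i(n-1)}$ with cups $s_n$, for $n\geq1$.
Whenever the colour changes, $w_n$ is $m$ or $\ol m$, and $s_n$ is standard.
This leaves the letters $w_n\in\cC_{i(n)}$ with $n\geq4$ even to be determined.
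Put $w_{n,k}:=w_n\cdots w_{k+1}$.

Along with the letters, we choose $R_{i(n)}$-modules $H_n$ and factorizations
\[
H_{n^-}\cong H_n\,w_{n,n^-}.
\]
Let $N_n:=N_{H_n}$.
Whenever $k<n$ have the same colour, we get $H_k\cong H_nw_{n,k}$.
Hence $N_k$ contains $N_n$ and $\End(w_{n,k})$ as commuting subalgebras, and the nested cups define a faithful normal expectation $E_{n,k}:N_k\to N_n$.
In type $\II_1$, all the cups are taken to be standard.
In type $\III_1$, we also choose normal states $\varphi_n$ on $N_n$ such that
\begin{equation}\label{eq:states}
\|\varphi_{n^-}-\varphi_n\circ E_{n,n^-}\|\le2^{-n}.
\end{equation}

We start with
\[
H_3=L^2R_0,\qquad H_2=L^2R_1,\qquad H_1=\alpha_0(m\ol m),\qquad H_0=\alpha_1(\ol mm).
\]
In type $\III_1$, the states $\varphi_2,\varphi_3$ are arbitrary, and $\varphi_k:=\varphi_{k+2}\circ E_{k+2,k}$ for $k=0,1$.
For $k=0,1$, fix a dense sequence in $L^2N_k$.

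Let $n\geq5$ be odd, so that $w_{n,n^-}$ is already known.
In type $\II_1$, take $H_n$ of the appropriate dimension.
In type $\III_1$, take any $H_n$ and $\varphi_n$, and use (F5) to find a factorization satisfying \eqref{eq:states}.

Let $n\geq4$ be even, so that $n^-=n-1$, and let $k\in\{0,1\}$ have the colour of $n$.
We have $L^2N_k=H_{n-1}\,y\ol y\,\ol{H_{n-1}}$, where $y=\alpha_{i(n)}(w_{n-1,k})$.
Apply Proposition~\ref{prop:local}, with $\eps=2^{-n}/6$, to the first $n$ vectors of the dense sequence in $L^2N_k$ and, in type $\III_1$, to $\sqrt{\varphi_{n-1}}$ as well.
This gives $H_{n-1}\cong H_nw_n$ and a unit vector $\Omega_n\in L^2N_n$, such that those $n$ vectors are within $\eps$ of
\[
F_n:=\Hom(\one,z\ol z)\,\Omega_n\subset L^2N_k,\qquad\text{where }z=\alpha_{i(n)}(w_{n,k}).
\]
In type $\III_1$, the unit vector $\sqrt{\varphi_{n-1}}$ is moreover within $\eps$ of some $f\Omega_n$.
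As $\|f\Omega_n\|=\|f\|$, it is within $3\eps$ of $s_n\Omega_n$ for some cup $s_n$.
Then \eqref{eq:states} holds, with $\varphi_n$ the vector state of $\Omega_n$.

\smallskip
\emph{Step 2. Density.}

Let $B_k:=\bigcup_n\End(w_{n,k})$, the union being taken along the maps $a\mapsto1\otimes a$.
This is a $*$-subalgebra of $N_k$.
The maps $a\mapsto a\otimes1$ give inclusions
\[
B_0\supset B_1\supset B_2\supset\cdots,
\]
and the cup $s_k$ gives a partial trace $E_k:B_{k-1}\to B_k$.
We claim that $B_k$ is weakly dense in $N_k$ for $k\le3$.

Take $k\in\{0,1\}$, and let $n\geq4$ run over the even integers of the same colour.
The projections $e_n$ onto $F_n$ converge strongly to $1$.
The space $F_n\cong\Hom(\one,z\ol z)$ is invariant under $\End(z)$ and $\End(\ol z)$.
By Frobenius reciprocity, these algebras act faithfully on it and are each other's commutants.
Any $b\in N_k$ commutes with $\End(\ol z)$, so $e_nbe_n=b_ne_n$ for some $b_n\in\End(z)\subset B_k$ with $\|b_n\|\le\|b\|$.
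Hence $b_n\to b$ strongly.
The claim for $k+2$ follows by applying the normal map $E_{k+2,k}$, which sends $B_k$ onto $B_{k+2}$.

\smallskip
\emph{Step 3. A common state.}

Define a state on $B_0$ by $\omega(a):=E_n\cdots E_1(a)\in\bbC$, for $a\in\End(w_{n,0})$.
It is preserved by every $E_k$.
We claim that, for $k\le3$, its restriction to $B_k$ extends to a faithful normal state on $N_k$.

In type $\II_1$, the extension is the trace.
Indeed, let $n$ have the colour of $k$, and consider a projection in $\End(w_{n,k})$ with image $y$.
Its value under $\omega$ is $d_y/d_{w_{n,k}}$, and its trace is $\dim\alpha_{i(k)}(y)/\dim\alpha_{i(k)}(w_{n,k})$.
These agree, because a fusion ring has only one positive character \cite[Prop.~3.3.6]{EGNO15}.

In type $\III_1$, for any $k$, the states $\varphi_n\circ E_{n,k}$ converge in norm by \eqref{eq:states}, as $n\to\infty$ through the colour of $k$.
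The limit $\omega_k$ is a normal state extending $\omega|_{B_k}$, and $\omega_k=\omega_n\circ E_{n,k}$.
Since $E_{n,k}$ is faithful, the support of $\omega_k$ is that of $\omega_n$.
It therefore lies in $N_n$ for all these $n$, and commutes with $B_k$.
For $k\le3$, it equals $1$ by Step~2.

So $N_k$ is the weak closure of $B_k$ in the GNS representation of $\omega|_{B_k}$, and, for $k\le2$, the weak closure of $B_{k+1}$ inside $N_k$ is isomorphic to $N_{k+1}$.
We obtain inclusions
\[
R_0=N_3\;\subset\;R_1=N_2\;\subset\;N_1\;\subset\;N_0,
\]
compatible with the given inclusions $N_{k+2}\subset N_k$.
As $E_{k+1}$ preserves $\omega$, it is implemented by a projection in the GNS space, and it extends to an $\omega$-preserving, hence faithful, normal expectation $N_k\to N_{k+1}$.

\smallskip
\emph{Step 4. The bimodule.}

Let $k\in\{0,1\}$ and $w=w_{k+2}$, so that $H_k=\alpha_{i(k)}(w\ol w)$.
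The cup $s_{k+2}$ gives a right $N_{k+2}$-linear isometry $j:L^2N_{k+2}\to H_k$.
The equation $j^*bj=E_{k+2}(b)$ holds by definition for $b\in B_{k+1}$, hence for all $b\in N_{k+1}$.
By Frobenius reciprocity, every morphism $z\to zw\ol w$ in $\cE$ is of the form $(a\otimes1_{\ol w})(1_z\otimes s_{k+2})$ with $a\in\End(zw)$.
Thus $B_kj=B_{k+1}j$.
The range of $j$ is cyclic for $N_k=\End(H_k)$, so it is cyclic for $N_{k+1}$.
Comparing with (F2), we get
\[
H_k\cong L^2N_{k+1}\qquad\text{as $N_{k+1}$-$N_{k+2}$-bimodules.}
\]
Let $K$ be $L^2N_2$, regarded as an $N_3$-$N_2$-bimodule.
Then $\ol K\cong H_1$, and
\begin{align*}
K\ol K&\cong{}_{N_3}(L^2N_2)_{N_3}\cong{}_{N_3}(H_1)_{N_3}=\alpha_0(m\ol m),\\
\ol KK&\cong H_1\ol{H_1}\cong{}_{N_2}(L^2N_1)_{N_2}\cong{}_{N_2}(H_0)_{N_2}=\alpha_1(\ol mm).\qedhere
\end{align*}
\end{proof}

\section{Commutant categories}

\subsection{The commutant of a subcategory}\label{sec:commutant}

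Let $\cD\subset\Bim(A)$ be a full subcategory that contains $\one$ and is closed under isomorphism, finite direct sums, summands, fusion and conjugation.
We write $\langle X\rangle$ for the smallest such subcategory containing $X$.

An object of $\cD'$ is a bimodule $X$ with unitaries $e_{X,c}:Xc\to cX$, natural in $c\in\cD$, such that $e_{X,cd}=(1_c\otimes e_{X,d})(e_{X,c}\otimes1_d)$.
A morphism is a bimodule map $f:X\to Y$ such that $(1_c\otimes f)e_{X,c}=e_{Y,c}(f\otimes1_c)$.
Tensor products and conjugates are given by
\begin{equation}\label{eq:structure}
e_{XY,c}=(e_{X,c}\otimes1_Y)(1_X\otimes e_{Y,c}),
\qquad
e_{\ol X,c}=\big(\,\ol{e_{X,\ol c}}\,\big)^{-1},
\end{equation}
and a morphism $X\ol X\to Y\ol Y$ of $\cD'$ is cp if it is cp in $\Bim(A)$.

The commutant of a fully faithful representation $\alpha$, as defined in \cite{HP23}, is the commutant of its essential image.
Indeed, half-braidings extend uniquely to the essential image.
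The definition of $e_{\ol X,\alpha(c)}$ in \cite{HP23} uses $e_{X,\alpha(\ol c)}$, transported along a unitary $\alpha(\ol c)\cong\ol{\alpha(c)}$.
By naturality, the transported map is $e_{X,\ol{\alpha(c)}}$, whichever unitary is used.
So we recover \eqref{eq:structure}, and the bi-involutive structure of $\alpha$ plays no role.

\subsection{Commutants of corners}

Let $K$ be an $A_0$-$A_1$-bimodule such that $K\ol K$ contains $\one_0=L^2A_0$ and $\ol KK$ contains $\one_1=L^2A_1$.
Put $A=A_0\oplus A_1$ and $\cD=\langle K\rangle\subset\Bim(A)$.
The corners of $\cD$ are
\[
\cD_0=\one_0\cD\one_0=\langle K\ol K\rangle\subset\Bim(A_0),
\qquad
\cD_1=\one_1\cD\one_1=\langle\ol KK\rangle\subset\Bim(A_1).
\]
Let $\cR:=\one_0\cD$ be the first row of $\cD$, and let $L:=\one_0\oplus\ol K$.
Then $\ol L\in\cR$, and $cL\in\cD_0$ for every $c\in\cR$.
By Lemma~\ref{lem:cp}, there is a cp isometry $s:\one\to L\ol L$.

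\begin{lem}[Cancellation]\label{lem:cancel}
Let $V,W\in\Bim(A)$, and let $t_c:cV\to cW$ be natural in $c\in\cR$.
Suppose that $t_{ac}=1_a\otimes t_c$ for all $a\in\cD_0$.
Then there is a unique $t:V\to W$ such that $t_c=1_c\otimes t$ for all $c\in\cR$.
\end{lem}

\begin{proof}
The only possibility is $t=(s^*\otimes1_W)(1_L\otimes t_{\ol L})(s\otimes1_V)$.
For this $t$, the hypothesis with $a=cL$ and then naturality give
\[
1_c\otimes t=(1_c\otimes s^*\otimes1_W)\,t_{cL\ol L}\,(1_c\otimes s\otimes1_V)=t_c.\qedhere
\]
\end{proof}

By uniqueness, an equation between morphisms holds as soon as it holds after tensoring on the left with every $c\in\cR$.
We refer to this as \emph{cancelling} $c$.
For example, $t$ is a projection, or a unitary, if all the $t_c$ are.

If $X\in\cD'$, then $\one_0X\one_1\cong\one_0\one_1X=0$, and likewise $\one_1X\one_0=0$.
So $X=X_0\oplus X_1$ with $X_i\in\Bim(A_i)$, and restricting half-braidings gives bi-involutive tensor functors
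\[
\Pi_i:\cD'\to\cD_i',\qquad X\mapsto X_i.
\]

\begin{prop}\label{prop:corner}
Each $\Pi_i$ is an equivalence.
A morphism $\theta:X\ol X\to Y\ol Y$ of $\cD'$ is cp if and only if $\Pi_i(\theta)$ is cp.
\end{prop}

\begin{proof}
By symmetry, we may take $i=0$.
Throughout, $c\in\cR$, $a\in\cD_0$ and $d\in\cD$.

\smallskip
\emph{$\Pi_0$ is fully faithful.}
Let $X,Y\in\cD'$, and let $f_0:X_0\to Y_0$ be a morphism of $\cD_0'$.
Note that $Xc=X_0c$.
The maps $e_{Y,c}(f_0\otimes1_c)e_{X,c}^*$ satisfy the hypotheses of Lemma~\ref{lem:cancel}, because $f_0$ commutes with the half-braiding of each $a$.
So there is a unique $f:X\to Y$ with
\begin{equation}\label{eq:lift}
(1_c\otimes f)\,e_{X,c}=e_{Y,c}\,(f_0\otimes1_c)\qquad\text{for all }c\in\cR.
\end{equation}
Any lift of $f_0$ must satisfy this equation, and $c=\one_0$ shows that $f$ restricts to $f_0$.
Comparing \eqref{eq:lift} for $cd$ and for $c$ gives
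\[
1_c\otimes\big((1_d\otimes f)\,e_{X,d}\big)=1_c\otimes\big(e_{Y,d}\,(f\otimes1_d)\big).
\]
Cancelling $c$, we see that $f$ is a morphism of $\cD'$.

\smallskip
\emph{$\Pi_0$ is essentially surjective.}
Let $(X,e)\in\cD_0'$ and $W:=LX\ol L$.
The isometries
\[
v_c:=(e_{cL}\otimes1_{\ol L})(1_{Xc}\otimes s)\;:\;Xc\longrightarrow XcL\ol L\longrightarrow cW
\]
are natural in $c$, and satisfy
\begin{equation}\label{eq:left}
v_{ac}=(1_a\otimes v_c)(e_a\otimes1_c).
\end{equation}
By Lemma~\ref{lem:cancel}, $v_cv_c^*=1_c\otimes p$ for a projection $p\in\End(W)$.
Let $Y:=pW$, so that the $v_c:Xc\to cY$ are unitary.

For fixed $d$, the unitaries $v_{cd}(v_c^*\otimes1_d):cYd\to cdY$ also satisfy the hypotheses of the lemma, by \eqref{eq:left}.
So there is a unique unitary $e_{Y,d}:Yd\to dY$ with
\begin{equation}\label{eq:right}
v_{cd}=(1_c\otimes e_{Y,d})(v_c\otimes1_d)\qquad\text{for all }c\in\cR.
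\end{equation}
Cancelling $c$ shows that $e_{Y,d}$ is natural in $d$.
Expanding $v_{cdd'}$ by \eqref{eq:right} in two ways and cancelling $c$ gives $e_{Y,dd'}=(1_d\otimes e_{Y,d'})(e_{Y,d}\otimes1_{d'})$.
Thus $Y\in\cD'$.
Finally, \eqref{eq:left} and \eqref{eq:right} with $c=\one_0$ read
\[
(1_a\otimes v_{\one_0})\,e_a=v_a=e_{Y,a}\,(v_{\one_0}\otimes1_a),
\]
so $v_{\one_0}:X\to Y_0$ is a unitary isomorphism in $\cD_0'$.

\smallskip
\emph{Positivity.}
If $\theta$ is cp, then so is $\Pi_0(\theta)=1_{\one_0}\otimes\theta\otimes1_{\one_0}$.
Conversely, suppose that $\Pi_0(\theta)$ is cp.
By Lemma~\ref{lem:cp}, so are $1_L\otimes\theta\otimes1_{\ol L}=1_L\otimes\Pi_0(\theta)\otimes1_{\ol L}$ and
\[
\sigma_X:=\big(e_{X,L}\otimes\ol{e_{X,L}}\big)(1_X\otimes s\otimes1_{\ol X})\;:\;X\ol X\longrightarrow LX\ol X\,\ol L.
\]
Naturality of $e_X$ with respect to $s$ gives $(e_{X,L}\otimes1_{\ol L})(1_X\otimes s)=(1_L\otimes e_{X,\ol L}^*)(s\otimes1_X)$.
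Together with \eqref{eq:structure}, this shows that
\[
\sigma_X=\big(1_L\otimes e^*_{X\ol X,\ol L}\big)(s\otimes1_{X\ol X}).
\]
Since $\theta$ commutes with the half-braidings and $s^*s=1$, we conclude that
\[
\theta=\sigma_Y^*\,(1_L\otimes\theta\otimes1_{\ol L})\,\sigma_X,
\]
which is a composite of cp maps.
\end{proof}

\begin{thm}[Thm.~\ref{C}]\label{thm:corner}
If $K\ol K$ and $\ol KK$ each contain the unit bimodule, then $\langle K\ol K\rangle'$ and $\langle\ol KK\rangle'$ are equivalent as bi-involutive tensor categories with positive structures.
\end{thm}

\begin{proof}
An inverse of $\Pi_0$ is a bi-involutive tensor functor, by transport of structure.
By Proposition~\ref{prop:corner}, the equivalence $\Pi_1\circ\Pi_0^{-1}$ preserves and reflects cp maps.
\end{proof}

It remains to put the two halves together.

\begin{thm}[Thm.~\ref{A}]\label{thm:main}
Suppose that the unitary fusion categories $\cC_0$ and $\cC_1$ are Morita equivalent, and that $\alpha_i:\cC_i\to\Bim(R_i)$, $i=0,1$, are fully faithful representations on hyperfinite factors, both of type $\II$ or both of type $\III_1$.
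Then $\cC_0'$ and $\cC_1'$ are equivalent as bicommutant categories, that is, as bi-involutive tensor categories with positive structures.
\end{thm}

\begin{proof}
Let $\cE$ be a unitary $2\times2$ multifusion category with corners $\cC_0$ and $\cC_1$, and let $m$ be the sum of the simple objects of $\cE_{01}$.
For every simple $c\in\cC_0$, we have $\Hom(c,m\ol m)\cong\Hom(cm,m)\neq0$.
So $m\ol m$ contains every simple object of $\cC_0$, and likewise $\ol mm$ contains every simple object of $\cC_1$.

Let $K$ be given by Theorem~\ref{thm:link}.
Then $K\ol K$ and $\ol KK$ contain the unit bimodules, and $\langle K\ol K\rangle$ and $\langle\ol KK\rangle$ are the essential images of $\alpha_0$ and $\alpha_1$.
By Section~\ref{sec:commutant} and Theorem~\ref{thm:corner},
\[
\cC_0'\;\simeq\;\langle K\ol K\rangle'\;\simeq\;\langle\ol KK\rangle'\;\simeq\;\cC_1'.\qedhere
\]
\end{proof}

\end{document}
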